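\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmo}{Theorem O}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\K{{\mathbb K}}
\def\F{{\mathbb F}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ini{{\rm in}}

\title{Every quadratic algebra occurs just above\\ the Golod--Shafarevich bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An algebra with $n$ generators and at most $\frac{n^2}{4}$ quadratic relations grows at least as fast as $(n/2)^k$, by the Golod--Shafarevich theorem. We show that a bounded number of further relations permits any behavior in large degrees. Let $B$ be an arbitrary quadratic algebra with $m$ generators over an infinite field. For each $n\geq 8m+2$ we construct a quadratic algebra with $n$ generators and at most $\frac{n^2}{4}+2m+2$ relations which maps onto $B$ with a finite dimensional kernel. Combining this with the recent construction of a finitely presented nil algebra, we obtain infinite dimensional quadratic nil algebras with $n$ generators and only $\frac{n^2}{4}+O(1)$ relations.
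\end{abstract}

\section{Introduction}\label{s1}

In what follows $\K$ is an infinite field, $\N=\{1,2,\dots\}$, and $\K\langle X\rangle$ is the free associative $\K$-algebra on a finite set $X$. The degree of a monomial $w$ is written $|w|$, and the empty monomial is allowed. An algebra is {\it quadratic} if it is the quotient of $\K\langle X\rangle$ by an ideal generated by homogeneous elements of degree $2$, its {\it relations}. Such an algebra $A$ is graded, $A=\bigoplus_{k\geq0}A_k$. We call it {\it nil} if all elements of $\bigoplus_{k\geq1}A_k$ are nilpotent.

Let $A$ have $n$ generators and $d$ quadratic relations. If $d\leq\frac{n^2}{4}$, the Golod--Shafarevich theorem \cite{gosh,popo} gives the coefficientwise inequality
\begin{equation}\label{GS}
\sum_{k\geq 0}(\dim A_k)\,t^k\geq (1-nt+dt^2)^{-1},
\end{equation}
so that $A$ grows exponentially. The sharpness of the number $\frac{n^2}{4}$ has been studied by looking for {\it finite dimensional} algebras with few relations. Anick's conjecture \cite{ani} predicts that they exist as soon as $d>\frac{n^2}{4}$. Wisliceny \cite{wis} found examples with about $\frac{n^2+2n}{4}$ relations. His algebras are {\it semigroup} algebras: each relation is a monomial or a difference of two monomials. Iyudu and Shkarin \cite{is1} proved that in this class finite dimensionality is possible exactly when $d>\frac{n^2+n}{4}$. In \cite{is2} they showed that the Golod--Shafarevich estimate for each fixed order of nilpotency is asymptotically exact.

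A second problem emphasized in \cite{is1,is2} is the existence of an infinite dimensional quadratic nil algebra; see also \cite{zel}. Golod's nil algebras \cite{gol} satisfy a Golod--Shafarevich condition, but are defined by infinitely many relations. An infinite finitely presented nil semigroup was constructed by Ivanov-Pogodaev and Kanel-Belov \cite{ipkb}, and an infinite dimensional finitely presented graded nil algebra has recently been constructed by OpenAI \cite{oai}. A Veronese subalgebra of the latter is quadratic. These constructions rely on a large supply of local rules. In the opposite direction, Smoktunowicz \cite{smo} proved that sufficiently sparse relations force the presence of free subalgebras.

Both problems lead to the same question: which algebras can be defined by only slightly more than $\frac{n^2}{4}$ relations? Our answer is that, apart from finitely many homogeneous components, all quadratic algebras can.

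\begin{definition}\label{model}
A {\it model} of a quadratic algebra $B$ is a quadratic algebra $A$ admitting a surjective homomorphism of graded algebras $A\to B$ with a finite dimensional kernel.
\end{definition}

Thus a model of $B$ has the same components and the same multiplication as $B$ in all large degrees. There are two simple obstructions, which we record first. Part (b) is implicit in \cite[Section~2]{is1}.

\begin{proposition}\label{low}
Let $A$ be an algebra with $n$ generators and $d$ quadratic relations.
\begin{itemize}
\item[\rm(a)] If $A$ is a model of an algebra with $m<\frac n2$ generators, then $d>\frac{n^2}{4}$.
\item[\rm(b)] If the relations are semigroup relations and $A$ is nil, then $d>\frac{n^2+n}{4}$.
\end{itemize}
\end{proposition}

The main theorem says that the bound in (a) is correct up to an additive constant, whatever algebra is being modeled.

\begin{theorem}\label{main}
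Let $B$ be a quadratic algebra with $m\geq0$ generators and any number of relations, and let $n\geq 8m+2$. Then $B$ has a model given by $n$ generators and $d$ relations, where
\begin{equation}\label{dd}
d=\frac{n^2}{4}+m+1\ \ \text{if $n$ is even},\qquad
d=\frac{n^2-1}{4}+2m+2\ \ \text{if $n$ is odd}.
\end{equation}
\end{theorem}

The examples in \cite{wis,is1,is2} are models of $B=\K$, which is the case $m=0$. Our concern is with infinite dimensional $B$, for which we know of no earlier result of this kind. By Theorem~\ref{main}, no hypothesis of the form $d\leq\frac{n^2}{4}+\psi(n)$ with $\psi(n)\to\infty$ can exclude any behavior in large degrees that occurs among quadratic algebras at all. In particular, this applies to the nil problem.

\begin{theorem}\label{nil}
Let $\K$ be an infinite algebraic extension of $\F_2$. There is a constant $c$ such that for every $n\geq c$ there exists an infinite dimensional quadratic nil $\K$-algebra with $n$ generators and at most $\frac{n^2}{4}+c$ relations.
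\end{theorem}

So an infinite dimensional nil algebra can be obtained from a finitely presented Golod--Shafarevich algebra with arbitrarily many generators by adding a bounded number of quadratic relations. For large $n$ the examples in Theorem~\ref{nil} have fewer relations than any nil quadratic semigroup algebra can have, by Proposition~\ref{low}(b). Theorem~\ref{nil} uses the algebra of \cite{oai} as an input. The proof of Theorem~\ref{main} is self-contained. We do not determine the exact additive constant, and we do not decide whether a nil algebra can have $d\leq\frac{n^2}{4}$; see the questions at the end.

The plan of the proof is as follows. We split the generators into two halves $X$ and $Y$, with one letter left over when $n$ is odd. The $|X||Y|$ relations that rewrite the products in $XY$ are chosen so that they can carry a letter across a monomial of any length. One further relation then has infinitely many useful consequences, which we study in Section~\ref{s3}. This gives one algebra in which long monomials in $Y$ vanish, and another in which long monomials in $X$ can be made to end with a generator of $B$. In Section~\ref{s4} we merge the two presentations into one, without adding up their numbers of relations.

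\section{Proof of Proposition~\ref{low}}\label{s2}

(a) Suppose that $d\leq\frac{n^2}{4}$. Then $1-nt+dt^2=(1-at)(1-bt)$ with real $a\geq\frac n2\geq b\geq0$, and (\ref{GS}) gives $\dim A_k\geq (n/2)^k$ for all $k$. A model of an algebra with $m$ generators has $\dim A_k\leq m^k$ for large $k$. This is impossible when $m<\frac n2$.

(b) Suppose that $d\leq\frac{n^2+n}{4}$. If for some generators $a,b$, possibly equal, neither $ab$ nor $ba$ appears in a relation, then no power of $ab$ appears in an element of the ideal of relations. Hence $ab$ is not nilpotent. Otherwise at least $\frac{n^2+n}{2}$ monomials appear in the relations, which forces each relation to be a difference of two monomials. Sending all generators to $t$ then maps $A$ onto $\K[t]$. In both cases $A$ is not nil.

\section{Relations at a distance}\label{s3}

In this section $Z$ is a finite set, possibly empty, $x_1,\dots,x_q$ with $q\in\N$ are further letters, and $X=Z\cup\{x_1,\dots,x_q\}$. For $1\leq i\leq q$ put
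$$
D_i=\{D\in\N:\ 3^{i-1}\leq D<2\cdot 3^{i-1}\}.
$$

\begin{definition}\label{adm}
A monomial $a_1\dots a_N$ in $X$ is {\it admissible} if $a_{s-D}\notin Z\cup\{x_i\}$ whenever $a_s=x_i$, $D\in D_i$ and $s>D$.
\end{definition}

Clearly a block of consecutive letters of an admissible monomial is admissible.

\begin{lemma}\label{rec}
The last letter of an admissible monomial of degree $3^q$ belongs to $Z$. In particular, there are no such monomials if $Z$ is empty.
\end{lemma}

\begin{proof}
Consider the following statements about admissible monomials $a_1\dots a_N$.
\begin{itemize}
\item[$(A_i)$] Every block of $3^i$ consecutive letters contains a letter outside $\{x_1,\dots,x_i\}$.
\item[$(B_i)$] If $a_s=x_i$ and $s\geq2\cdot3^{i-1}$, then $a_{s'}=x_j$ for some $j>i$ and some $s'$ with $s-2\cdot3^{i-1}<s'<s$.
\end{itemize}
Statement $(A_0)$ is trivial. Let $1\leq i\leq q$ and assume $(A_{i-1})$. In the situation of $(B_i)$, the positions $s-D$ with $D\in D_i$ form a block of length $3^{i-1}$. It contains a letter outside $\{x_1,\dots,x_{i-1}\}$, and by admissibility this letter is not in $Z\cup\{x_i\}$. This proves $(B_i)$. Next take a block of length $3^i$. One of its last $3^{i-1}$ letters is outside $\{x_1,\dots,x_{i-1}\}$. If this letter is $x_i$, then $(B_i)$, applied to the block, finds in it a letter $x_j$ with $j>i$. This proves $(A_i)$. By induction, $(B_i)$ holds for $1\leq i\leq q$.

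Now assume that an admissible monomial of degree $3^q$ ends with a letter outside $Z$. Then there is an index $i$ such that $x_i$ occurs at a position $s>3^q-3^{i-1}$. Take the largest such $i$. Since $s>2\cdot 3^{i-1}$, statement $(B_i)$ gives a letter $x_j$ with $j>i$ at a position
$$
s'>s-2\cdot3^{i-1}>3^q-3^i\geq 3^q-3^{j-1}.
$$
This contradicts the choice of $i$.
\end{proof}

\begin{lemma}\label{wrap}
There are non-zero $\lambda_1,\dots,\lambda_q,\mu_1,\dots,\mu_q\in\K$ with the following property. Let $J$ be the ideal of $\K\langle X\rangle$ generated by the elements
\begin{equation}\label{wr}
\sum_{i=1}^q\mu_i\lambda_i^{|w|}\,x_iwx_i\qquad\text{and}\qquad
\sum_{i=1}^q\mu_i\lambda_i^{|w|}\,zwx_i,
\end{equation}
where $w$ runs through the monomials in $X$ and $z\in Z$. Then every monomial of degree at least $3^q$ is congruent modulo $J$ to a linear combination of monomials of the same degree ending with a letter of $Z$. In particular, it belongs to $J$ if $Z$ is empty.
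\end{lemma}

\begin{proof}
It is enough to treat the degree $3^q$. Let $t$ be an indeterminate and set
$$
\lambda_i=t^{-i},\qquad \mu_i=t^{3^{i-1}-i}.
$$
If $|w|=D-1$, then $\mu_j\lambda_j^{|w|}=t^{e_j}$ with $e_j=3^{j-1}-jD$, and
$$
e_{j+1}-e_j=2\cdot3^{j-1}-D.
$$
For $D\in D_i$ this difference is negative when $j<i$ and positive when $j\geq i$. Hence $e_i<e_j$ for all $j\neq i$. After division by $t^{e_i}$, the elements (\ref{wr}) have coefficients in $\K[t]$, and modulo $t$ they become $x_iwx_i$ and $zwx_i$.

A non-admissible monomial $v$ of degree $3^q$ contains a block $x_iwx_i$ or $zwx_i$ with $|w|+1\in D_i$. Multiplying the corresponding element (\ref{wr}) on both sides by monomials, and by $t^{-e_i}$, we obtain an element $g_v$ which has coefficients in $\K[t]$ and equals $v$ modulo $t$. For an admissible $v$ of degree $3^q$ put $g_v=v$; it ends with a letter of $Z$ by Lemma~\ref{rec}.

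The square matrix of coefficients of the elements $g_v$ is the identity modulo $t$. Its determinant is therefore a non-zero polynomial in $t$. Since $\K$ is infinite, we can replace $t$ by a non-zero element of $\K$ which is not a root of this polynomial. Then the $g_v$ form a basis of the component of degree $3^q$, and each of them either lies in $J$ or is a monomial ending with a letter of $Z$.
\end{proof}

\section{The gluing construction}\label{s4}

Fix $m\geq0$ and $n\geq8m+2$, and put
$$
p=\lfloor n/2\rfloor\geq4m+1,\qquad q=p-m\geq 1.
$$
Let $X$ be the disjoint union of an $m$-element set $Z$ and a $q$-element set $X_0$. Let $Y=\{\bar a:a\in X\}$ be a copy of $X$. For a monomial $w=a_1\dots a_l$ in $X$ we write $\bar w=\bar a_1\dots\bar a_l$. Let $U$ be empty if $n$ is even, and let $U=\{u\}$ consist of one more letter if $n$ is odd. Whatever involves $u$ below is to be omitted for even $n$. Set
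$$
G=X\cup Y\cup U,\qquad W=G\setminus Z=X_0\cup Y\cup U.
$$
Then $|G|=n$. Throughout the section $x$ ranges over $X_0$, $z$ over $Z$, and $a,b$ over $X$.

Lemma~\ref{wrap}, applied to the alphabet $X=Z\cup X_0$, provides non-zero scalars $\lambda_x,\mu_x$. Applied to the alphabet $Y$, with the empty set in the role of $Z$, it provides non-zero scalars which we denote by $\alpha_a$ (in place of $\lambda$) and $\beta_a$ (in place of $\mu$). Define
$$
f=\sum_{x}\mu_x\,xx,\qquad f_z=\sum_{x}\mu_x\,zx,\qquad g=\sum_{a}\beta_a\,\bar a\bar a.
$$
We first examine two auxiliary quadratic algebras on the generating set $G$.

\begin{lemma}\label{P}
Let $P$ be given by the relations
\begin{equation}\label{relP}
b\bar a-\alpha_a\bar a\bar b,\qquad g,\qquad u\bar a.
\end{equation}
In $P$, every monomial of degree $3^p$ is a linear combination of monomials of the same degree ending with a letter of $X\cup U$.
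\end{lemma}

\begin{proof}
For a monomial $w$ in $X$, induction on $|w|$ gives $w\bar a=\alpha_a^{|w|}\bar a\bar w$ in $P$. Hence
$$
0=wg=\sum_a\beta_a\alpha_a^{|w|}\,\bar a\bar w\bar a.
$$
By Lemma~\ref{wrap}, all monomials in $Y$ of degree $3^p$ vanish in $P$.

Suppose that in a monomial a letter of $X\cup U$ is immediately followed by a letter of $Y$. By (\ref{relP}), the monomial is zero or is a multiple of a monomial with fewer letters from $X$. So every monomial is a multiple of one of the form $vv'$, with $v$ a monomial in $Y$ and $v'$ a monomial in $X\cup U$. If the degree is $3^p$ and $v'$ is empty, then $vv'=0$.
\end{proof}

In the next algebra, the relations $u\bar x-xu$ are of the type used by Wisliceny \cite{wis} and in the extension construction of \cite{is1}.

\begin{lemma}\label{Q}
Let $Q$ be given by the relations
\begin{equation}\label{relQ}
x\bar a-\lambda_xax,\qquad z\bar a,\qquad f,\qquad f_z,\qquad u\bar x-xu,\qquad u\bar z,\qquad zu,\qquad uu.
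\end{equation}
In $Q$, every monomial of degree $2\cdot3^q$ beginning with a letter of $X\cup U$ is a linear combination of monomials of the same degree ending with a letter of $Z$.
\end{lemma}

\begin{proof}
For a monomial $w$ in $X$ we have $x\bar w=\lambda_x^{|w|}wx$ in $Q$. Therefore
$$
0=f\bar w=\sum_x\mu_x\lambda_x^{|w|}\,xwx,\qquad 0=f_z\bar w=\sum_x\mu_x\lambda_x^{|w|}\,zwx.
$$
By Lemma~\ref{wrap}, every monomial in $X$ of degree at least $3^q$ equals in $Q$ a linear combination of monomials ending with a letter of $Z$.

Let $v$ be a monomial as in the statement. If it contains a letter of $Y$, the leftmost such letter is preceded by a letter of $X\cup U$. By (\ref{relQ}), the product of these two letters is zero or is a multiple of a product of two letters of $X\cup U$. Repeating this step, we may assume that $v$ is a monomial in $X\cup U$. If $u$ does not occur in $v$, we are done.

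If $w$ is a monomial in $X$, then $wu$ equals $0$ or $u\bar w$ in $Q$. Since $uu=0$, it follows that $uwu=0$. So only the case $v=wuw'$, with $w$ and $w'$ monomials in $X$, remains. If $|w|\geq3^q$, then $w$ is a combination of monomials ending in $Z$, and $v=0$ because $zu=0$. Otherwise $|w'|\geq3^q$, and the first paragraph applies to $w'$.
\end{proof}

We now combine the two presentations into one list, which will act as (\ref{relP}) on the initial part of a long monomial and as (\ref{relQ}) on the rest. The idea of forming a single relation from terms that serve at different positions is present in the chain relations of \cite{is2}. Here the terms are separated by weights depending on the position.

Let $\epsilon$ be an indeterminate, and let $\mathcal R$ be the following list of elements of $\K[\epsilon]\langle G\rangle$:
\begin{align}
&x\bar a-\epsilon\lambda_x\,ax-\epsilon\alpha_a\,\bar a\bar x,\label{r1}\\
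&z\bar a-\epsilon\alpha_a\,\bar a\bar z,\label{r2}\\
&f+g,\qquad f_z,\label{r3}\\
&u\bar x-xu,\qquad u\bar z,\qquad zu,\qquad uu.\label{r4}
\end{align}
Lines (\ref{r1}) and (\ref{r2}) together contain $p^2$ elements, line (\ref{r3}) contains $m+1$, and line (\ref{r4}), present only for odd $n$, contains $q+2m+1=p+m+1$. Thus $\mathcal R$ has exactly $d$ elements, with $d$ as in (\ref{dd}). Note that every monomial appearing in $\mathcal R$ ends with a letter of $W$.

Let $\mathcal R_Z$ consist of the elements of $\mathcal R$ in which a letter of $Z$ appears. These are the elements (\ref{r1}) with $a\in Z$, the elements (\ref{r2}), the $f_z$ and the $zu$. Their number $h$ satisfies
\begin{equation}\label{hh}
h\leq m(q+p+2)=m(2p-m+2).
\end{equation}
Finally, put
$$
j=3^p,\qquad k=j+2\cdot3^q-1,
$$
and let $E$ be the set of monomials in $G$ of degree $k+1$ that end with a letter of $W$.

\begin{lemma}\label{glue}
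Consider the products $vrv'$, where $r\in\mathcal R$, the monomials $v,v'$ satisfy $|v|+|v'|=k-1$, and either $v'$ ends with a letter of $W$, or $v'$ is empty and $r\in\mathcal R_Z$. These products span the $\K(\epsilon)$-linear span of $E$.
\end{lemma}

\begin{proof}
All the products lie in the span of $E$. For $1\leq i\leq k+1$, assign to each letter a weight at position $i$ by
$$
\omega_i(a)=\begin{cases}\ \ 1&\text{if }i<j,\\ \ \ 0&\text{if }i=j,\\ -1&\text{if }i>j,\end{cases}
\qquad \omega_i(\bar a)=0,\qquad \omega_i(u)=\max\{0,i-j-1\},
$$
with the single exception that $\omega_k(z)=-2$ for $z\in Z$. For $1\leq i\leq k$ and letters $c,c'\in G$, give a term $\epsilon^ecc'$ the $i$-weight $e+\omega_i(c)+\omega_{i+1}(c')$. For $r\in\mathcal R$, let $\ini_i(r)\in\K\langle G\rangle$ be obtained by keeping the terms of least $i$-weight and then putting $\epsilon=1$.

Let $\Gamma$ be the invertible $\K(\epsilon)$-linear map which multiplies each $c_1\dots c_{k+1}\in E$ by $\epsilon^{\omega_1(c_1)+\dots+\omega_{k+1}(c_{k+1})}$. If $i=|v|+1$, then $\Gamma(vrv')$, divided by a suitable power of $\epsilon$, has coefficients in $\K[\epsilon]$ and equals $v\,\ini_i(r)\,v'$ modulo $\epsilon$. The rank of a matrix over $\K[\epsilon]$ is at least the rank of its reduction modulo $\epsilon$. It therefore suffices to prove that the $\K$-linear span $L$ of the elements $v\,\ini_i(r)\,v'$ contains $E$. We compute the forms $\ini_i(r)$.

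{\bf Case 1}: $i<j$. The three terms of (\ref{r1}) have weights $1$, at least $2$, and $1$. Both terms of (\ref{r2}) have weight $1$. The terms of $f$ have positive weight, and those of $g$ have weight $0$. The terms $u\bar x$ and $xu$ have weights $0$ and $1$. Hence the forms $\ini_i(r)$ include all the relations (\ref{relP}).

{\bf Case 2}: $j\leq i<k$. All letters of $X$ have the same weight $\eta\in\{0,-1\}$ at position $i$, and the letters of $X_0$ have weight $-1$ at position $i+1$. The exceptional weight plays no role, since no monomial of $\mathcal R$ ends with a letter of $Z$. The terms of (\ref{r1}) have weights $\eta$, $\eta$ and $1$, and those of (\ref{r2}) have weights $\eta$ and $1$. The terms of $f$ and $f_z$ have weight $\eta-1<0$, and those of $g$ have weight $0$. Finally, $\omega_i(u)=\eta+\omega_{i+1}(u)$, so $u\bar x$ and $xu$ have equal weights. Hence the forms $\ini_i(r)$ are exactly the relations (\ref{relQ}).

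{\bf Case 3}: $i=k$. For $a=z\in Z$, the terms of (\ref{r1}) have weights $-1$, $-2$ and $1$, which leaves $-\lambda_xzx$. The terms of (\ref{r2}) have weights $-2$ and $1$, which leaves $z\bar a$. The element $zu$ is unchanged. Hence the forms $\ini_k(r)$ with $r\in\mathcal R_Z$ include a non-zero multiple of every monomial $zc$ with $z\in Z$ and $c\in W$.

Now take a monomial from $E$. By Case~1 and Lemma~\ref{P}, applied to its first $j=3^p$ letters, it is congruent modulo $L$ to a combination of monomials from $E$ whose $j$-th letter is in $X\cup U$. By Case~2 and Lemma~\ref{Q}, applied to the $2\cdot3^q$ letters at positions $j,\dots,k$, each of these is congruent modulo $L$ to a combination of monomials from $E$ whose $k$-th letter is in $Z$. By Case~3, the latter monomials lie in $L$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{nil}}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
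We keep the notation of Section~\ref{s4} and take $Z$ as the generating set of $B$. Let $\sigma_1,\dots,\sigma_s\in\K\langle Z\rangle$ be a basis of the linear span of the relations of $B$. Since $s\leq m^2$ and $p\geq4m+1$, inequality (\ref{hh}) gives
$$
2h+s\leq 4mp+4m<p^2<d.
$$
For $S,T\subseteq G$ denote by $[ST]$ the linear span of the monomials $cc'$ with $c\in S$ and $c'\in T$. Let $\mathcal F$ be the finite dimensional vector space of all $d$-tuples ${\bf r}=(r_1,\dots,r_d)$ such that
$$
\begin{array}{ll}
r_\rho\in[GW]&\text{for }1\leq\rho\leq h,\\
r_\rho\in[WG]&\text{for }h<\rho\leq2h,\\
r_{2h+\nu}\in[WW]\oplus\K\sigma_\nu\quad&\text{for }1\leq\nu\leq s,\\
r_\rho\in[WW]&\text{for }2h+s<\rho\leq d.
\end{array}
$$
Let $A({\bf r})$ be the algebra with the generators $G$ and the relations $r_1,\dots,r_d$. We shall choose ${\bf r}$ generically, as in \cite{ani}, so as to meet three conditions.

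First, consider the products $vr_\rho v'$, where the monomials $v,v'$ satisfy $|v|+|v'|=k-1$, and either $v'$ ends with a letter of $W$, or $v'$ is empty and $\rho\leq h$. For every ${\bf r}\in\mathcal F$ they lie in the span of $E$. Their coefficients form a matrix with columns indexed by $E$, whose entries are linear functions of ${\bf r}$. The elements of $\mathcal R_Z$ lie in $[GW]\otimes\K[\epsilon]$, and the other elements of $\mathcal R$ lie in $[WW]\otimes\K[\epsilon]$. So $\mathcal R$, with $\mathcal R_Z$ listed first, is a point of $\mathcal F\otimes\K(\epsilon)$. By Lemma~\ref{glue}, the matrix has rank $|E|$ at this point. Hence one of its minors of order $|E|$ is a non-zero polynomial $\Delta$ on $\mathcal F$. If $\Delta({\bf r})\neq0$, then
\begin{equation}\label{right}
vc=0\ \text{ in }A({\bf r})\quad\text{for every monomial $v$ of degree $k$ and every $c\in W$}.
\end{equation}

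Second, the argument just given applies equally to the opposite algebra of $B$, whose relations are obtained from $\sigma_1,\dots,\sigma_s$ by reversing all monomials. Let $\mathcal F'$ be the corresponding space of tuples. Reversing all monomials, and interchanging $r_\rho$ with $r_{h+\rho}$ for $1\leq\rho\leq h$, is a linear isomorphism $\mathcal F\to\mathcal F'$. It replaces $A({\bf r})$ by its opposite algebra. Hence there is a non-zero polynomial $\Delta'$ on $\mathcal F$ such that $\Delta'({\bf r})\neq0$ implies
\begin{equation}\label{left}
cv=0\ \text{ in }A({\bf r})\quad\text{for every monomial $v$ of degree $k$ and every $c\in W$}.
\end{equation}

Third, let $\gamma_\nu({\bf r})$ be the coefficient of $\sigma_\nu$ in $r_{2h+\nu}$. It is a non-zero linear function on $\mathcal F$.

Since $\K$ is infinite, there is ${\bf r}\in\mathcal F$ at which the product $\Delta\Delta'\gamma_1\cdots\gamma_s$ does not vanish. Let $A=A({\bf r})$, and let $I$ be the ideal of $A$ generated by $W$. When the letters of $W$ are replaced by $0$, the relation $r_{2h+\nu}$ becomes $\gamma_\nu({\bf r})\sigma_\nu$, and all other relations become $0$. Thus $A/I=B$. In a monomial of degree at least $2k+1$, each letter has at least $k$ letters on one of its two sides. By (\ref{right}) and (\ref{left}), such a monomial vanishes in $A$ if it contains a letter of $W$. So $I$ is concentrated in degrees at most $2k$, and $A$ is a model of $B$.
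\end{proof}

Theorem~\ref{main} can be applied to algebras with relations of any degree by passing to Veronese subalgebras $C^{(e)}=\bigoplus_{i\geq0}C_{ei}$.

\begin{corollary}\label{ver}
Let $C$ be a graded algebra given by finitely many generators of degree $1$ and homogeneous relations of degrees between $1$ and $e$. Put $m=\dim C_e$. Then $C^{(e)}$ is quadratic, and for every $n\geq8m+2$ it has a model with $n$ generators and at most $\frac{n^2}{4}+2m+2$ relations.
\end{corollary}

\begin{proof}
The first claim is well known \cite{bf,popo}. Indeed, if a monomial of degree $ei$ is cut into $i$ blocks of length $e$, then any $e$ or fewer consecutive letters lie within one block or within two adjacent blocks. So $C^{(e)}$ is defined by linear and quadratic relations on the blocks. The linear relations are removed by taking a basis of $C_e$ as the generating set. The second claim is then Theorem~\ref{main}.
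\end{proof}

For Theorem~\ref{nil} we need the following result of \cite{oai}. It is described in the introduction to that paper and proved in its Sections~2 and~3.

\begin{thmo}
There is an infinite dimensional graded algebra $R=\F_2\oplus R_+$ over $\F_2$, given by finitely many generators of degree $1$ and finitely many homogeneous relations, such that every square matrix with entries in $R_+$ is nilpotent.
\end{thmo}

\begin{proof}[Proof of Theorem~\ref{nil}]
Let $C=R\otimes_{\F_2}\K$. An element of $R_+\otimes\K$ lies in $R_+\otimes F$ for some finite subfield $F$ of $\K$. The regular representation of $F$ over $\F_2$ embeds $R_+\otimes F$ into a matrix algebra over $R_+$. By Theorem~O, the element is nilpotent, so $C$ is nil. Since $C$ is infinite dimensional and generated in degree $1$, all its homogeneous components are non-zero.

Choose $e$ as in Corollary~\ref{ver}, and put $B=C^{(e)}$ and $m=\dim C_e$. Then $B$ is an infinite dimensional quadratic nil algebra. For $n\geq8m+2$, let $A$ be its model with $n$ generators and at most $\frac{n^2}{4}+2m+2$ relations. It is infinite dimensional because it maps onto $B$. The kernel of $A\to B$ is a finite dimensional graded ideal with zero component of degree $0$, so it is nilpotent. Every element of $\bigoplus_{i\geq1}A_i$ has a power in this kernel, and is therefore nilpotent. Thus $c=8m+2$ has the required property.
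\end{proof}

\bigskip

A few comments on these results are in order.

\begin{remark}\label{rem1}
Taking $B=\K[z]$, we get for every even $n\geq10$ an algebra with $n$ generators and $\frac{n^2}{4}+2$ quadratic relations whose components of large degree are one-dimensional. Deleting any two of its relations produces an algebra with $\dim A_k\geq(n/2)^k$ for all $k$. In the same way, $\frac{n^2}{4}+O(1)$ relations suffice for intermediate growth, which occurs among quadratic algebras \cite{is3}. By Corollary~\ref{ver}, they also suffice to obtain, in large degrees, a homogeneous coordinate ring of any given projective scheme over $\K$.
\end{remark}

\begin{remark}\label{rem2}
The field was required to be infinite only in order to avoid the zeros of finitely many polynomials, whose degrees are bounded in terms of $n$. Hence Theorem~\ref{main} remains true over finite fields that are sufficiently large with respect to $n$. The same holds for Theorem~\ref{nil} and finite fields of characteristic $2$. The restriction on the field in Theorem~\ref{nil} comes from Theorem~O alone: over any infinite field, a single infinite dimensional quadratic nil algebra yields examples with $\frac{n^2}{4}+O(1)$ relations.
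\end{remark}

\begin{remark}\label{rem3}
The proof shows that the model coincides with $B$ in all degrees from $2\cdot3^{\lfloor n/2\rfloor+1}$ on. We made no attempt to optimize this bound, or the condition $n\geq 8m+2$.
\end{remark}

Proposition~\ref{low} and Theorem~\ref{main} locate the least number of relations of a model within an interval whose length does not depend on $n$. The exact value is left open, as is the nil problem on the other side of the Golod--Shafarevich bound.

\begin{question}\label{q1}
Does every quadratic algebra have, for all sufficiently large $n$, a model with $n$ generators and $\lfloor\frac{n^2}{4}\rfloor+1$ relations?
\end{question}

\begin{question}\label{q2}
Can an algebra with $n$ generators and at most $\frac{n^2}{4}$ quadratic relations be nil?
\end{question}

If the answer to Question~\ref{q2} is negative, then Theorem~\ref{nil} is optimal up to the value of $c$.

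\end{document}
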